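# A short proof of quadratic pathwidth for graphs vertex-coverable by few shortest paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider graphs whose vertices can be covered by $k$ shortest paths. Their pathwidth was first bounded by $O(k\cdot 3^k)$ [Dumas et al., SIDMA 2024], and recently by $O(k^3)$ [Chen et al., arXiv 2026]. We give a short, self-contained proof that it is less than $14k^2$. The proof is an induction on $k$ that needs only the triangle inequality and averaging. It also improves the $O(k^2\log k)$ bound known when the paths cover the edges.

## 1 Introduction

A shortest path places strong restrictions on the graph around it, since no route through the other vertices can shorten it. One may therefore expect a graph covered by a few shortest paths to resemble a path. Dumas, Foucaud, Perez, and Todinca [4] confirmed this by bounding its pathwidth exponentially in the number $k$ of paths. Chen, Foucaud, Hung, Klasing, Lorieau, and Rossmanith [3] then obtained the polynomial bound $O(k^3)$.

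We reprove this last theorem by an elementary argument, which also saves a factor of $k$.

**Further related work.** Dumas et al. [4] showed that every distance layer of such a graph has $O(k\cdot3^k)$ vertices, by rerouting shortest paths and counting the leaves of a branching tree. Hatzel and Pilipczuk [6] adapted their strategy to graphs in which every vertex is close to one of the paths.

For paths covering all the edges, Baste, De Meyer, Giocanti, Objois, and Picavet [1] proved the bound $O(k^4)$. For each covering path, they delete $O(k^3)$ vertices so that the components meeting it have pathwidth $O(k)$.

The proof of the cubic bound in [3] has three parts.

1. The treewidth is $O(k^2)$ by a theorem of Campbell et al. [2] on graphs of linear growth, which rests on the separator theorem of Dvořák and Norin [5].
2. After vertices are blown up into cliques, an extension of the branching construction of [4] partitions the graph into $O(k\cdot3^k)$ paths, each meeting every distance layer at most once.
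3. A centroid recursion combines this partition with a tree decomposition to give a path decomposition.

The same paper improves the edge-covering bound to $O(k^2\log k)$ and proves an $\Omega(k\log k)$ lower bound.

**Our results.** We prove that a graph vertex-covered by $k$ shortest paths has pathwidth less than $14k^2$ (Theorem 3). The proof uses none of the three parts above and invokes no earlier theorem. Table 1 compares the bounds.

| coverage | parameter | lower bound [3] | upper bound [3] | our upper bound |
|---|---|---|---|---|
| vertices | pathwidth | $\Omega(k\log k)$ | $O(k^3)$ | $14k^2-1$ |
| edges | pathwidth | $\Omega(k\log k)$ | $O(k^2\log k)$ | $14k^2-1$ |
| vertices/edges | treewidth | $\Omega(k\log k)$ | $441k^2+90k$ | $14k^2-1$ |

*Table 1: Bounds for graphs coverable by $k$ shortest paths.*

The idea is to take a smallest ball that is centered on the last path $P_k$ and meets all $k$ paths. Say its radius is about $2r$. Because it meets all the paths, any $r$ consecutive distance layers around its center include one of size $O(k)$. These small layers cut the graph into slabs. Within a slab, two smaller balls with boundaries of size $O(k)$ enclose all vertices of $P_k$. Each of these balls misses some path by minimality, and the rest of the slab misses $P_k$. Thus $O(k)$ extra vertices per bag reduce the problem to $k-1$ paths.

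Several ingredients are borrowed. Lemma 1(a) is the ball estimate of [3, Section 3], and a similar estimate appears in [6]. Finding a small distance layer by averaging is classical [7], and is the central step of [2]. Treating separately the components that meet one covering path is reminiscent of [1]. Our contribution is the extremal choice of center and radius, and the induction that it allows.

**Outline.** Section 2 fixes notation, Section 3 contains the proof, and Section 4 states the remaining gap.

## 2 Preliminaries

We work with finite, simple, undirected graphs without weights. We write $\operatorname{dist}(x,y)$ for the distance in a connected graph $G$, and $\operatorname{dist}(x,P)$ for the distance from $x$ to a nearest vertex of $P$. **Distances are always measured in $G$**, even when we decompose a subgraph of $G$. The distances from a fixed vertex to the two ends of an edge differ by at most $1$.

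A *shortest path* is a path of minimum length between its ends, possibly a single vertex. The distance between two of its vertices is the same along the path as in $G$. Covering paths need not be disjoint.

A *path decomposition* of a graph is a nonempty sequence of vertex sets, called *bags*, such that each vertex lies in a nonempty set of consecutive bags and each edge has both ends in some bag. Its *width* is the largest bag size minus $1$, and the *pathwidth* $\operatorname{pw}$ is the least possible width. The empty graph has pathwidth $-1$. By concatenating decompositions, a graph has pathwidth at most $p$ whenever all its components do.

## 3 Quadratic upper bound for pathwidth when covering the vertices

We begin by counting the vertices of a shortest path in a ball and in an annulus.

**Lemma 1.** *Let $P$ be a shortest path of a connected graph $G$, let $x\in V(G)$, and let $r\geq1$ and $t\geq0$ be integers.*

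*(a) At most $4r$ vertices $v$ of $P$ satisfy $\operatorname{dist}(x,v)<2r$.*

*(b) If $\operatorname{dist}(x,P)<2r$, then at most $10r$ vertices $v$ of $P$ satisfy $t\leq\operatorname{dist}(x,v)<t+r$. If $x\in V(P)$, then at most $2r$ do.*

*Proof.* (a) Any two such vertices are at distance less than $4r$ in $G$, and hence along $P$.

(b) Let $z$ be a vertex of $P$ nearest to $x$. By the triangle inequality, each such $v$ satisfies
$$t-2r<\operatorname{dist}(z,v)<t+3r.$$
So $\operatorname{dist}(z,v)$ takes at most $5r$ values, and at most $r$ values if $z=x$. Each value is attained by at most two vertices of $P$, one on each side of $z$. ∎

The next lemma is the induction step.

**Lemma 2.** *Let $P_1,\ldots,P_k$ be shortest paths of a connected graph $G$, where $k\geq1$, and let $U=V(P_1)\cup\dots\cup V(P_k)$. Suppose that $\operatorname{pw}(G[C])\leq p$ for every set $C\subseteq U$ that is disjoint from at least one of the paths. Then*
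$$\operatorname{pw}(G[U])\leq p+28k-16.$$

*Proof.* Define the *sphere* $S(x,t)=\{v\in U\mid \operatorname{dist}(x,v)=t\}$. Let $r$ be the least positive integer for which some vertex $o\in V(P_k)$ satisfies $\operatorname{dist}(o,P_i)<2r$ for all $i$, and fix such a vertex $o$. Then
$$\text{for every }x\in V(P_k)\text{ there is an }i\text{ with }\operatorname{dist}(x,P_i)\geq 2r-2. \tag{1}$$
This is trivial if $r=1$, and follows from the minimality of $r$ otherwise.

*Cutting into slabs.* Fix $m\geq 0$ such that all of $U$ is within distance $mr$ of $o$, and let $0\leq j\leq m$. By Lemma 1(b), the $r$ spheres $S(o,t)$ with $jr\leq t<(j+1)r$ contain at most $10r(k-1)+2r$ vertices in total. So one of them, say $S_j=S(o,t_j)$, satisfies
$$|S_j|\leq 10k-8.$$
Put $t_{-1}=-1$ and $S_{-1}=\emptyset$, and define the *slab*
$$A_j=\{v\in U\mid t_{j-1}<\operatorname{dist}(o,v)<t_j\}.$$
The sets $A_0,S_0,\ldots,A_m,S_m$ are disjoint and cover $U$. Every edge of $G[U]$ has both ends in $S_{j-1}\cup A_j\cup S_j$ for some $j$.

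*Cutting around $P_k$ in a slab.* At most $2r-2$ integers lie strictly between $t_{j-1}$ and $t_j$. Since $P_k$ is a shortest path through $o$, its vertices in $A_j$ are covered by at most two subpaths of $P_k$, one on each side of $o$, with at most $2r-2$ vertices each.

For each of these subpaths $Q$, let $x_Q$ be a middle vertex of $Q$, so that all of $Q$ is within distance $r-1$ of $x_Q$. By Lemma 1(a), the $r$ spheres $S(x_Q,\rho)$ with $r-1\leq\rho\leq2r-2$ contain at most $4rk$ vertices in total. So one of them, say $S(x_Q,\rho_Q)$, has at most $4k$ vertices. Let $X_j=A_j\cap\bigcup_Q S(x_Q,\rho_Q)$. Then
$$|X_j|\leq 8k.$$

We claim that every component $C$ of $G[A_j\setminus X_j]$ is disjoint from one of the paths. If $C$ is not disjoint from $P_k$, it contains a vertex of one of the subpaths $Q$. This vertex is at distance at most $r-1\leq\rho_Q$ from $x_Q$. Since $C$ is connected and avoids $S(x_Q,\rho_Q)$, every vertex of $C$ is at distance less than $\rho_Q\leq2r-2$ from $x_Q$. By (1), some $P_i$ is disjoint from $C$. This proves the claim, and so
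$$\operatorname{pw}(G[A_j\setminus X_j])\leq p.$$

*Concatenating.* Take a path decomposition of $G[A_j\setminus X_j]$ of width at most $p$, and add $S_{j-1}\cup X_j\cup S_j$ to every bag. The result $\mathcal D_j$ is a path decomposition of $G[S_{j-1}\cup A_j\cup S_j]$.

Now concatenate $\mathcal D_0,\ldots,\mathcal D_m$. Every vertex and every edge of $G[U]$ lies in a bag. A vertex of $A_j$ occurs only in $\mathcal D_j$. A vertex of $S_j$ occurs in all bags of $\mathcal D_j$, in all bags of $\mathcal D_{j+1}$ if $j<m$, and nowhere else. We therefore have a path decomposition of $G[U]$, of width at most
$$p+2(10k-8)+8k=p+28k-16. \qquad ∎$$

The main result follows by summing these increments.

**Theorem 3.** *Let $G$ be a graph whose vertices are covered by $k$ shortest paths. Then $\operatorname{pw}(G)\leq14k^2-1$.*

*Proof.* Each component of $G$ is covered by at most $k$ shortest paths, so we may assume that $G$ is connected. We show by induction on $\ell$ that the vertices of any $\ell$ shortest paths of $G$ induce a subgraph of pathwidth at most $14\ell^2-1$. The case $\ell=k$ is the theorem.

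For $\ell=0$, the subgraph is empty. For $\ell\geq1$, a subset of these vertices that is disjoint from one of the paths is covered by the other $\ell-1$. Pathwidth does not increase when passing to a subgraph, so Lemma 2 applies with $p=14(\ell-1)^2-1$. It gives pathwidth at most
$$14(\ell-1)^2-1+28\ell-16\leq14\ell^2-1. \qquad ∎$$

**Corollary 4.** *Let $G$ be a graph whose edges are covered by $k\geq1$ shortest paths. Then $\operatorname{pw}(G)\leq14k^2-1$.*

*Proof.* Each component is a single vertex or is vertex-covered by at most $k$ shortest paths, so Theorem 3 applies. ∎

The treewidth bound in Table 1 follows, since treewidth never exceeds pathwidth.

## 4 Conclusion

A single induction shows that graphs vertex-covered or edge-covered by $k$ shortest paths have pathwidth $O(k^2)$. This strengthens both general pathwidth upper bounds of Chen et al. [3]. We have not addressed their results on quasi-shortest paths, excluded minors, or algorithms.

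Chen et al. ask whether the right bound is $O(k^2)$, or even $O(k\log k)$. Theorem 3 establishes the first of these upper bounds. The second would match their lower bound.

**Open Problem 5** (see [3]). *Does every graph vertex-covered by $k\geq2$ shortest paths have pathwidth $O(k\log k)$?*
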